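\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=purple,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gon}{gon}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{#1:} \textit{#2.}\ }

\title{On quasi-banana graphs and their gonality sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dropulji\'c and Len characterised quasi-banana graphs among the graphs whose first two gonalities are consecutive, and showed that they have the gonality sequence of a smooth plane curve. We give short proofs of these results, without appealing to the gonality sequence of complete graphs. The main step is a rank bound that comes from division with remainder and sorting. Its equality case also shows that the analogue of the linear series cut out by curves of degree $l$ is unique throughout the special range.
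\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a graph $G$, write $\gon_r(G)$ for the least degree in which there is a divisor of rank $r$, in the sense of Baker and Norine \cite{BN}. For smooth plane curves, the corresponding numbers are given by a theorem of Noether, proved by Ciliberto \cite{Cil} and Hartshorne \cite{Har}. Cools and Panizzut \cite{CP} showed that the complete graph $K_d$ has the same gonality sequence as a plane curve of degree $d$.

A graph is called \emph{gonality-tight} if $\gon_2(G)=\gon_1(G)+1$. Fessler, Jensen, Kelsey and Owen asked whether every such graph has the genus and gonality sequence of a plane curve \cite[Question 1.3]{FJKO}. Dropulji\'c and Len \cite{DL} confirmed this for the \emph{quasi-banana graphs} (Definition~\ref{def:qb}), a family containing the generalised banana graphs $B^*_{a,a}$ of \cite{ADMYY}. Our purpose is to give simpler proofs of their three main theorems. The first characterises the family.

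\begin{maintheorem}[\cite{DL}]\label{thm:A}
The quasi-banana graphs are exactly the gonality-tight graphs $G$ whose second gonality is realised by $v_0+\sum_{w\in V(G)}w$ for some vertex $v_0$.
\end{maintheorem}

The second answers the question for this family. Throughout, we abbreviate $\rho(l)=l(l+3)/2$.

\begin{maintheorem}[\cite{DL}]\label{thm:B}
A quasi-banana graph $G$ with $\gon_1(G)=k$ has $k$ vertices and the following properties.
\begin{enumerate}
\item Its genus is $g=\binom k2$.
\item For $r\geq g$ we have $\gon_r(G)=g+r$. Each $1\le r<g$ is uniquely of the form $\rho(l)-h$ with $1\leq l\leq k-2$ and $0\leq h\leq l$, and then $\gon_r(G)=l(k+1)-h$.
\item Unless $k=2$, a single divisor class realises the second gonality. Moreover, for each $1\leq l\leq k-2$, a single class realises the $\rho(l)$-th gonality.
\item If $D$ realises the second gonality, then $lD$ realises the $\rho(l)$-th gonality for all $1\leq l\leq k$, and $(k-2)D\sim K_G$.
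\end{enumerate}
\end{maintheorem}

The second sentence of Part (3) goes beyond \cite{DL}, where it is part of a conjecture about all gonality-tight graphs. We do not address that conjecture outside the quasi-banana family.

For the third theorem, let $\sigma_\ell(G)$ be the result of replacing each edge of $G$ by a path with $\ell$ edges.

\begin{maintheorem}[\cite{DL}]\label{thm:C}
If $G$ is a quasi-banana graph with $\gon_1(G)=k$, then the first two gonalities of $\sigma_\ell(G)$ are $k$ and $k+1$, for every $\ell\geq1$. The same is true of the metric graph obtained from $G$ with unit edge lengths.
\end{maintheorem}

\subsection{Strategy of the proofs and relation to earlier work}

As in \cite{DL}, we proceed one layer of the graph at a time. The main simplification is in the lower bound on the gonalities (Section~\ref{sec:below}). From \cite{DL} we take the idea of splitting the chips below the top layer into nearly equal parts. There, the parts define a reduced divisor on a complete graph, the construction of \cite{CP} is applied to it, and the outcome is carried back through several case analyses. We instead use division with remainder to arrange that all the numbers involved lie in a short interval. After sorting, they obey a \emph{cyclic} chain of inequalities, and the bound follows by comparing partial sums. The equality case of that comparison replaces the separate uniqueness argument of \cite{DL}. The shifted sequence that we use, and the fact that it skips no values, are known for complete graphs. They appear in the rank formula of Cori and Le Borgne \cite{CLB}, in the comparison with extremal sequences in \cite{CP}, and as splitting types in the work of Aono et al.\ \cite{ABCDJN}. We need no result from these papers.

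The upper bound (Section~\ref{sec:above}) uses the same chip-firing identities and the same induction as \cite{DL}. A different division into cases removes the long estimate and the duality step. The structure theorem (Section~\ref{sec:structure}) also follows the principle of \cite{DL}, which is to exhibit a divisor of positive rank and too small a degree. We isolate two instances of it, from which the whole structure can be read off without running the burning algorithm. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:proofs}, and the only outside result they rely on is Riemann--Roch. The proof of Theorem~\ref{thm:C} is essentially that of \cite{DL} and is included for completeness.

\section{Preliminaries}

Graphs are finite, connected and loopless, and may have parallel edges. Write $V=V(G)$. For $U\subseteq V$, we denote the induced subgraph by $G[U]$ and the divisor $\sum_{w\in U}w$ by $[U]$. We set $x^+=\max(x,0)$.

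For $f\colon V\to\mathbb Z$, let $\Delta f$ be the divisor whose value at $x$ is $\sum(f(x)-f(y))$, summed over the edges $xy$ at $x$. The divisors equivalent to $D$ are those of the form $D-\Delta f$. \emph{Firing} a set $U$ means taking $f$ to be its indicator function. A divisor is \emph{winnable} if it is equivalent to an effective one. The \emph{rank} $r(D)$ is one less than the least degree of an effective $E$ for which $D-E$ is not winnable. A divisor \emph{realises} the $r$-th gonality if it has rank $r$ and degree $\gon_r(G)$. Removing a chip lowers the rank by $0$ or $1$. Hence every divisor of rank at least $r$ has degree at least $\gon_r(G)$, and the gonality sequence is strictly increasing.

The Riemann--Roch theorem \cite[Theorem 1.12]{BN} states that
\[
r(D)-r(K_G-D)=\deg D-g+1,
\]
where $g=|E(G)|-|V|+1$ and $K_G=\sum_w(\operatorname{val}(w)-2)w$. We use the following consequences. A divisor of degree at least $g$ is winnable, and one of degree at least $2g-1$ has rank $\deg D-g$. In particular, $\gon_r(G)=g+r$ for $r\geq g$. A divisor of degree $2g-2$ and rank $g-1$ is equivalent to $K_G$.

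Call $U$ \emph{legal} for an effective divisor $D$ if every $x\in U$ has at least as many chips as it has edges leaving $U$.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph.
\begin{enumerate}
\item If $D$ and $D-\Delta f$ are effective, then the set $U$ where $f$ is maximal is legal for $D$, and $U$ contains no vertex at which $D-\Delta f$ exceeds $D$.
\item Suppose that $G[P]$ is connected and each component of $G[V\setminus P]$ has just one neighbour in $P$. Then divisors that are equivalent on $G[P]$ are equivalent on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $x\in U$ then $\Delta f(x)$ is at least the number of edges from $x$ leaving $U$. For (2), extend a function on $P$ by giving each component the value at its neighbour.
\end{proof}

\section{From gonality-tight graphs to quasi-banana graphs}\label{sec:structure}

\subsection{Two restrictions}

\begin{lemma}\label{lem:restrictions}
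Suppose that $\gon_1(G)=|V|$, and let $H=v_0+[V]$ for some vertex $v_0$.
\begin{enumerate}
\item Every non-empty $U\subsetneq V$ contains a vertex with at least two edges leaving $U$.
\item For distinct vertices $x$ and $y$, the divisors $H-2x-y$ and $H-x-2y$ are not both winnable.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, choose $x\notin U$ adjacent to $U$. Then $U$ is legal for $[V]-x$, and firing it brings a chip to $x$. So $[V]-x$ has positive rank. If (2) fails, then $H-x-y$ has positive rank, because it is effective and has a chip on every vertex other than $x$ and $y$. Both divisors have degree $|V|-1$, a contradiction.
\end{proof}

\subsection{Quasi-banana graphs}

The following is a recursive form of the definition in \cite{DL}. The graph denoted there by $QB_m(q_1,\dots,q_m)$ is obtained by adding layers of sizes $q_1,\dots,q_m$.

\begin{definition}\label{def:qb}
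A single vertex $v_0$ is a \emph{quasi-banana graph} with \emph{root} $v_0$ and \emph{top layer} $\{v_0\}$. Let $G'$ be a quasi-banana graph with $a-1$ vertices, and let $v$ lie in its top layer. Take a complete graph on a set $C$ of $n\geq1$ new vertices, and join each of them to $v$ by $a$ edges. The result $G$ is a quasi-banana graph with the same root and with top layer $C$.
\end{definition}

Whenever $G$ is a quasi-banana graph, we put
\[
d=|V|+1\qquad\text{and}\qquad H=v_0+[V],
\]
so that $\deg H=d$. One should think of $H$ as a line section of a plane curve of degree $d$. If $|V|>1$, then $G',v,C,a,n$ are as in the definition, so $d=a+n$. We write $g'$ for the genus of $G'$ and $H'=v_0+[V(G')]$. By Lemma~\ref{lem:basic}(2), equivalences on $G'$ remain valid on $G$, and we use this without comment.

\begin{lemma}\label{lem:identities}
A quasi-banana graph has genus $\binom{d-1}{2}$, and $H\sim du$ for every $u$ in its top layer. If $|V|>1$, then also
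\[
H'\sim av,\qquad H\sim av+[C],\qquad aH\sim ad\,v.
\]
\end{lemma}

\begin{proof}
This is clear for a single vertex. Otherwise $H'\sim av$ by induction, so $H=H'+[C]\sim av+[C]$. Firing $V\setminus\{u\}$ turns $av+[C]$ into $du$, and firing $C$ turns $a(av+[C])$ into $ad\,v$. The genus is $\binom{a-1}{2}+n(a-1)+\binom n2=\binom{d-1}{2}$.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $G$ be a graph with $\gon_1(G)=|V|$ on which $H=v_0+[V]$ has rank at least $2$. Then $G$ is a quasi-banana graph with root $v_0$.
\end{proposition}

\begin{proof}
Call $P\subseteq V$ \emph{good} if $G[P]$ is a quasi-banana graph with root $v_0$, and each component of $G[V\setminus P]$ has just one neighbour in $P$, which lies in the top layer. The set $\{v_0\}$ is good. It therefore suffices to enlarge any good set $P$ for which $R=V\setminus P$ is non-empty.

Let $Z$ be a component of $G[R]$, let $v$ be its neighbour in $P$, and put $a=|P|+1$. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:identities},
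\[
H\sim F:=av+[R].
\]
Fix $w\in Z$. As $F-2w$ is winnable, Lemma~\ref{lem:basic}(1) gives a non-empty legal set for $F$ that avoids $w$. This set contains $v$ by Lemma~\ref{lem:restrictions}(1), since no other vertex has two chips. No vertex outside $Z\cup\{v\}$ is adjacent to $Z$, so adding $V\setminus Z$ to the set keeps it legal. Call the enlarged set $U_w$, and let $L_w$ be the effective divisor obtained from $F$ by firing it.

A vertex outside $U_w$ that is adjacent to $U_w$ has at least two chips in $L_w$. By Lemma~\ref{lem:restrictions}(2) there is exactly one such vertex $u_w\in Z$. Thus \emph{every edge leaving $U_w$ ends at $u_w$}, and
\begin{equation}\label{eq:Lw}
L_w\geq 2u_w+[R\setminus Z].
\end{equation}
Since $F\geq 2v+u_w$, the same lemma forces $L_w(v)=0$. Hence $v$ and $u_w$ are joined by exactly $a$ edges.

If $G[R]$ had a second component, then \eqref{eq:Lw} for the two components would contradict Lemma~\ref{lem:restrictions}(2). So $R=Z$. Let $C$ be the set of neighbours of $v$ in $R$. As $v\in U_w$, we have
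\begin{equation}\label{eq:Uw}
u_w\in C\quad\text{and}\quad (P\cup C)\setminus\{u_w\}\subseteq U_w\qquad\text{for all }w\in R.
\end{equation}
In particular, $u_x=x$ for $x\in C$, so each vertex of $C$ is joined to $v$ by $a$ edges. If distinct $x,y\in C$ are joined by $m$ edges, then $L_x(y)=L_y(x)=1-m$. Effectivity gives $m\leq 1$, and Lemma~\ref{lem:restrictions}(2) excludes $m=0$. Therefore $G[P\cup C]$ is a quasi-banana graph with top layer $C$.

Finally, let $w\in R\setminus C$. Every path from $w$ to $U_w$ passes through $u_w$. By \eqref{eq:Uw}, the component of $G[R\setminus C]$ containing $w$ has no neighbour in $P\cup C$ other than $u_w$. So $P\cup C$ is good.
\end{proof}

\section{Two bounds on the gonalities}

In this section $G$ is a quasi-banana graph, with the notation introduced after Definition~\ref{def:qb}.

\subsection{The bound from above}\label{sec:above}

\begin{lemma}\label{lem:upper}
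For $0\leq l\leq d-1$, we have $r(lH)\geq\rho(l)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, and for fixed $G$ on $l$. The statement is clear if $|V|=1$ or $l=0$. Otherwise, let $E$ be effective of degree $\rho(l)$. We show that $lH-E$ is winnable.

\step{Case (A)}{$E(u)\geq l+1$ for some $u\in C$}
Then
\[
lH-E\sim\big((l-1)H-(E-(l+1)u)\big)+(d-l-1)u.
\]
The last term is effective. The first is winnable by induction, since $\rho(l)-(l+1)=\rho(l-1)$.

\step{Case (B)}{$l\geq a$ and $\deg E|_{G'}>la-g'$}
Choose an effective $E_1\leq E|_{G'}$ of degree $la-g'+1$. As $g'=\binom{a-1}{2}$, this number equals $\rho(l)-\rho(l-a)$. Now
\[
lH-E\sim\big((l-a)H-(E-E_1)\big)+(ad\,v-E_1).
\]
The first term is winnable by induction. The second is a divisor on $G'$ of degree $g'+a(d-l)-1\geq g'$, so it is winnable too.

\step{Case (C)}{neither of the above holds}
Write
\[
lH-E\sim(la\,v-E|_{G'})+(l[C]-E|_C).
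\]
The second term is effective. The first is winnable on $G'$: if $l\geq a$ it has degree at least $g'$, and if $l\leq a-1$ we apply the inductive hypothesis to $lH'\sim la\,v$.
\end{proof}

\subsection{The bound from below}\label{sec:below}

The \emph{even splitting} of an integer $t$ into $d$ parts is the sequence $\beta_i=\lfloor (t+i)/d\rfloor$ for $0\leq i<d$. It is non-decreasing, its sum is $t$, and any two of its terms differ by at most $1$. Define
\[
\varphi_d(t)=\sum_{i=0}^{d-1}(\beta_i+1-i)^+ .
\]

\begin{lemma}\label{lem:lower}
Every divisor $D$ on $G$ satisfies $r(D)+1\leq\varphi_d(\deg D)$. If equality holds and $\deg D=ld$ with $0\leq l\leq d-3$, then $D\sim lH$.
\end{lemma}

We begin with a statement about integers.

\begin{claim}\label{claim:numbers}
Let $b_0,\dots,b_{d-1}$ be integers with sum $t$ such that
\begin{equation}\label{eq:chain}
b_0\leq b_1\leq\dots\leq b_{d-1}\leq b_0+d,
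\end{equation}
and put $e_i=b_i+1-i$. Then $\sum_i e_i^+\leq\varphi_d(t)$. If equality holds and $t=ld$ with $0\leq l\leq d-3$, then every $b_i$ equals $b_0$ or $b_0+d$.
\end{claim}

\begin{proof}
The $d$ inequalities in \eqref{eq:chain} say that no step of the cyclic sequence $e_0,e_1,\dots,e_{d-1},e_0$ goes down by more than $1$. On the way from its largest term to its smallest, the sequence therefore visits every integer in between. So if $e_0^*\geq\dots\geq e_{d-1}^*$ is the decreasing rearrangement of the $e_i$, the numbers $c_i=e_i^*+i-1$ are non-decreasing. Their sum is $t$.

Let $p$ be the number of positive $e_i$. Then $\sum_{i<p}c_i\leq\sum_{i<p}\beta_i$. Otherwise $c_i>\beta_i$ for some $i<p$, so $c_j\geq\beta_i+1\geq\beta_j$ for all $j\geq p$, and the total of the $c_i$ would exceed $t$. Hence
\[
\sum_i e_i^+=\sum_{i<p}(c_i+1-i)\leq\sum_{i<p}(\beta_i+1-i)\leq\varphi_d(t).
\]

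Suppose that equality holds and $t=ld$ with $0\leq l\leq d-3$, so that all $\beta_i=l$. The term $l+1-i$ is positive for $i=0$ and negative for $i=d-1$, which forces $0<p<d$. The first $p$ terms of the non-decreasing sequence $(c_i)$ have the same mean $l$ as the whole sequence, so it is constant. Thus the $e_i$ are distinct. Starting from its largest term, the cyclic sequence must then go down by exactly $1$ in each of the next $d-1$ steps. So all but one of the inequalities in \eqref{eq:chain} are equalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We use induction on $|V|$. For a single vertex, $d=2$ and $r(D)+1=(\deg D+1)^+=\varphi_2(\deg D)$, while the second statement is vacuous. Assume that $|V|>1$.

\step{Step 1}{division with remainder}
Put $L=av+[C]$. By Lemma~\ref{lem:identities}, $du\sim L$ for $u\in C$ and $ad\,v\sim aL$. Hence $D\sim D_0+jL$ for some integer $j$ and some $D_0$ with $0\leq D_0(u)<d$ for $u\in C$ and $0\leq\deg D_0|_{G'}<ad$. Replacing $D$ by $D_0+jL$ and writing $t'=\deg D|_{G'}$, we have
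\begin{equation}\label{eq:window}
j\leq D(u)<j+d\quad(u\in C),\qquad ja\leq t'<(j+d)a.
\end{equation}

\step{Step 2}{sorting}
Take the $n$ numbers $D(u)$ for $u\in C$, together with the even splitting of $t'$ into $a$ parts. These $d$ integers have sum $\deg D$ and lie in $[j,j+d]$. Sort them as $b_0\leq\dots\leq b_{d-1}$ in such a way that the parts of $t'$ occupy consecutive positions $s,\dots,s+a-1$. This is possible because the parts differ by at most $1$. Then \eqref{eq:chain} holds, and we put $e_i=b_i+1-i$.

Let $I$ be the set of the remaining $n$ positions, and let $u_i\in C$ be the vertex in position $i\in I$. Order $C\cup\{v\}$ as
\[
u_0,\dots,u_{s-1},\ v,\ u_{s+a},\dots,u_{d-1}.
\]
Then $u_i$ has exactly $i$ edges to earlier vertices, and $v$ has exactly $sa$.

\step{Step 3}{removing chips}
Consider the divisor $D'=D|_{G'}-sa\,v$ on $G'$. Choose an effective $E'$ on $G'$ of degree $r_{G'}(D')+1$ such that $D'-E'$ is not winnable on $G'$. We claim that
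\[
F=D-E'-\sum_{i\in I}e_i^+u_i
\]
is not winnable on $G$. The argument is the usual one for ordered vertices (compare \cite[Lemma 3.2]{BN}). Suppose that $F-\Delta f\geq0$, and let $x$ be the first vertex of $C\cup\{v\}$ at which $f|_{C\cup\{v\}}$ is maximal. Then $x$ loses a chip along each edge to an earlier vertex, and gains none from a later one. If $x=u_i$, it loses at least $i$ chips, which is impossible as $F(u_i)\leq i-1$. If $x=v$, it loses at least $sa$ chips to $C$. Then $f|_{G'}$ takes $F|_{G'}-sa\,v=D'-E'$ to an effective divisor on $G'$, again a contradiction.

The even splitting of $\deg D'=t'-sa$ is $b_s-s,\dots,b_{s+a-1}-s$, so $\varphi_a(\deg D')=\sum_{i\notin I}e_i^+$. The inductive hypothesis and Claim~\ref{claim:numbers} now give
\begin{equation}\label{eq:main}
r(D)+1\ \leq\ r_{G'}(D')+1+\sum_{i\in I}e_i^+\ \leq\ \sum_{i=0}^{d-1}e_i^+\ \leq\ \varphi_d(\deg D).
\end{equation}

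\step{Step 4}{equality}
Suppose that equality holds throughout \eqref{eq:main}, and that $\deg D=ld$ with $0\leq l\leq d-3$. By Claim~\ref{claim:numbers}, either the $b_i$ are all equal, or they take exactly the two values $j$ and $j+d$. In the second case, \eqref{eq:window} shows that some part of $t'$ equals $j+d$. The parts differ by at most $1$, so all of them do, contrary to \eqref{eq:window}. Hence $b_i=l$ for all $i$.

Because of these ties, any $0\leq s\leq n$ is allowed in Step 2, and we take $s=\min(l,n)$. Then $D'$ has degree $(l-s)a$, and equality in \eqref{eq:main} gives $r_{G'}(D')+1=\varphi_a(\deg D')$. If $s=l$, then $D'$ has degree $0$ and rank $0$, so $D'\sim0$. Otherwise $1\leq l-s\leq a-3$, and $D'\sim(l-s)H'$ by induction. In both cases $D|_{G'}\sim la\,v$. Therefore $D\sim la\,v+l[C]\sim lH$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:B}}

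Let $k=|V|=d-1$; we shall see that this is the first gonality. For $1\leq l\leq k$, the even splitting of $ld$ is constant, and that of $lk-1=ld-(l+1)$ consists of $l+1$ copies of $l-1$ followed by copies of $l$. Hence
\[
\varphi_d(ld)=\binom{l+2}{2}=\rho(l)+1,\qquad \varphi_d(lk-1)=\binom{l+1}{2}=\rho(l)-l.
\]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the divisor $lH$ has rank exactly $\rho(l)$, and no divisor of degree at most $lk-1$ has rank $\rho(l)-l$ or more. Thus
\[
\gon_{\rho(l)}(G)\leq ld\qquad\text{and}\qquad\gon_{\rho(l)-l}(G)\geq ld-l.
\]
Since the gonality sequence is strictly increasing, it follows that
\begin{equation}\label{eq:sequence}
\gon_{\rho(l)-h}(G)=ld-h\qquad\text{for }1\leq l\leq k\text{ and }0\leq h\leq l,
\end{equation}
and that $lH$ realises the $\rho(l)$-th gonality. Taking $l=1$ gives $\gon_1(G)=k$ and $\gon_2(G)=k+1$.

Part (1) is now contained in Lemma~\ref{lem:identities}. The intervals $[\rho(l)-l,\rho(l)]$ for $1\leq l\leq k-2$ partition $\{1,\dots,g-1\}$, so Part (2) follows from \eqref{eq:sequence} and Riemann--Roch.

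For $1\leq l\leq k-2$, a divisor realising the $\rho(l)$-th gonality gives equality in Lemma~\ref{lem:lower}, and so is equivalent to $lH$. This proves Part (3) for $k\geq3$. For $k=1$ there is only one divisor of each degree.

For Part (4), let $D$ realise the second gonality. If $k\neq2$, then $D\sim H$, so $lD$ realises the $\rho(l)$-th gonality. If $k=2$, then $g=1$, and for $l=1,2$ the divisor $lD$ has degree $3l$ and rank $3l-1=\rho(l)$, as required. In every case $(k-2)D\sim(k-2)H$. For $k\geq 2$ this divisor has degree $2g-2$ and rank $\rho(k-2)=g-1$, so it is canonical. For $k=1$ it is $-2v_0=K_G$.\qed

\subsection{Proof of Theorem~\ref{thm:A}}

We have just seen that a quasi-banana graph is gonality-tight and that $H=v_0+[V]$ realises its second gonality. Conversely, suppose that $G$ is gonality-tight and $v_0+[V]$ realises the second gonality. Then $\gon_1(G)=|V|$, and Proposition~\ref{prop:structure} applies.\qed

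\subsection{Proof of Theorem~\ref{thm:C}}

We first show, by induction on $k=|V|$, that every subdivision $S$ of $G$ has $\gon_1(S)\geq k$. This is clear for $k=1$. For $k>1$, let $S'\subseteq S$ be the subdivision of $G'$, and let $D$ be a divisor of positive rank on $S$. By \cite[Proposition 3.1]{BN} we may take $D$ to be effective and $v$-reduced, meaning that every non-empty legal set contains $v$. By Lemma~\ref{lem:basic}(1), any $f$ with $D-\Delta f\geq0$ is maximal at $v$, and so moves no chips into $S'$. Hence $D|_{S'}$ has positive rank on $S'$, and its degree is at least $a-1$ by induction.

If every vertex of $C$ has a chip, then $\deg D\geq a-1+n=k$. Otherwise $D(u)=0$ for some $u\in C$. As $D-u$ is winnable, Lemma~\ref{lem:basic}(1) gives a legal set containing $v$ but not $u$. There are $a+(n-1)=k$ edge-disjoint paths from $v$ to $u$, and each has an edge leaving this set. So again $\deg D\geq k$.

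A divisor on $G$ has the same rank on $G$ and on $\sigma_\ell(G)$ \cite[Corollary 3.4]{HKN}. Applying this to $H$ gives
\[
k\leq\gon_1(\sigma_\ell(G))<\gon_2(\sigma_\ell(G))\leq k+1.
\]
Finally, the $r$-th gonality of the metric graph with unit edge lengths equals $\min_{\ell\geq 1}\gon_r(\sigma_\ell(G))$ by \cite[Theorem 1.3]{DBSW}, which proves the last assertion.\qed

\end{document}
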